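\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern, microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\begin{document}

\title[Retraction constants of symmetric products]
{Asymptotically sharp Lipschitz retraction constants\\for symmetric products}
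\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Lambda_Q$ be the best constant for which the $Q$th symmetric product of
every absolute $\lambda$-Lipschitz retract, with the bottleneck metric, is an
absolute $\Lambda_Q\lambda$-Lipschitz retract. Kovalev proved that
$2\le\Lambda_Q\le 3Q-2$ for $Q\ge2$ and asked whether $\Lambda_Q$ is bounded.
We show that
$3\lfloor Q/2\rfloor\le\Lambda_Q\le\min\{2Q-1,\ \frac32Q+O(Q^{2/3})\}$.
Thus $\Lambda_Q$ is asymptotic to $3Q/2$, and $\Lambda_2=3$. For the space of
subsets with at most $n$ points we lower the constant from $6n-5$ to $3n-3$.
The upper bounds come from estimates for distances in covers of complete
graphs, and the lower bound from the Borsuk--Ulam theorem.
\end{abstract}

\maketitle

\section{Introduction}

The $Q$th \emph{symmetric product} $\Q_Q(X)$ of a metric space $X$ is the set
of unordered $Q$-tuples $\lb x_1,\dots,x_Q\rb$ with entries in $X$, counted
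with multiplicity. It carries the bottleneck metric
\[
\G\bigl(\lb x_1,\dots,x_Q\rb,\lb y_1,\dots,y_Q\rb\bigr)
=\min_{\sigma\in S_Q}\max_{k}d(x_k,y_{\sigma(k)}).
\]
Maps into $\Q_Q(X)$ are the multiple-valued maps of
Almgren~\cite{Almgren,DeLellisSpadaro}. We call a metric space an
\emph{absolute $\lambda$-Lipschitz retract} if it is the image of a
$\lambda$-Lipschitz retraction of any metric space that contains it. The basic
example, with $\lambda=1$, is $\ell_\infty(I)$ for an arbitrary set $I$.

Lipschitz extension theorems for multiple-valued maps with finite-dimensional
targets go back to Almgren; see also~\cite{DeLellisSpadaro,Goblet}. Whether
symmetric products inherit the absolute Lipschitz retract property in general
was asked by De~Pauw~\cite[Problem 1.4]{AIMPL}, and again
in~\cite[Question 3.3.9]{BouafiaDePauwGoblet}. Kovalev~\cite[Theorem
1.1]{Kovalev} recently proved that they do: the constant $\lambda$ is
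multiplied by at most $3Q-2$. He also showed that the factor must be at least
$2$ when $Q\ge2$, and asked for its optimal value and whether it stays bounded
as $Q\to\infty$~\cite[Proposition 6.1 and Question 6.2]{Kovalev}. We determine
this factor up to a term of lower order.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every
$Q\ge1$ and every absolute $\lambda$-Lipschitz retract $X$, the space
$\Q_Q(X)$ is an absolute $L_Q\lambda$-Lipschitz retract, where
\[
L_Q=\min\Bigl\{2Q-1,\ \tfrac32Q+CQ^{2/3}\Bigr\}.
\]
\end{theorem}

The coefficient $3/2$ cannot be lowered.

\begin{theorem}\label{thm:lower}
If $I$ is infinite and $\Q_Q(\ell_\infty(I))$ is an absolute $L$-Lipschitz
retract, then $L\ge3\lfloor Q/2\rfloor$.
\end{theorem}

Write $\Lambda_Q$ for the infimum of the factors that can replace $L_Q$ in
Theorem~\ref{thm:main}. Together, the two theorems give
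\[
\Lambda_Q=\tfrac32Q+O(Q^{2/3}),\qquad \Lambda_2=3.
\]
We do not determine $\Lambda_Q$ exactly for any $Q\ge3$.

The case $Q=2$ is tied to the \emph{antipodal quotient} of a normed space, in
which $x$ is identified with $-x$ and distances are given by
$\min(\|x-y\|,\|x+y\|)$. For $\ell_\infty(I)$ with $|I|\ge2$, the optimal
constant of this quotient was shown in~\cite{Kovalev} to lie between $2$ and
$3$. The next result answers~\cite[Question 6.3]{Kovalev} for all $|I|\ge3$.

\begin{corollary}\label{cor:two}
Let $|I|\ge3$. Both $\Q_2(\ell_\infty(I))$ and the antipodal quotient of
$\ell_\infty(I)$ are absolute $L$-Lipschitz retracts if and only if $L\ge3$,
and neither is one for any $L<3$.
\end{corollary}

Our method also applies to the \emph{finite subset space} $X(n)$, the set of
nonempty subsets of $X$ with at most $n$ points under the Hausdorff metric.
Here the factor obtained in~\cite[Theorem 1.3]{Kovalev} is $6n-5$.

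\begin{theorem}\label{thm:finite}
For every $n\ge2$ and every absolute $\lambda$-Lipschitz retract $X$, the
space $X(n)$ is an absolute $(3n-3)\lambda$-Lipschitz retract.
\end{theorem}

Since $X(2)$ is isometric to $\Q_2(X)$~\cite[Lemma 2.2]{Kovalev}, this is
sharp for $n=2$.

To extend a map $f\colon A\to\Q_Q(\ell_\infty(I))$ to a larger space $M$, we
first decide how the $Q$ sheets over different points of $M$ are to be
matched. McShane's formula then supplies the values. Optimal matchings between
the tuples $f(a)$ form a $Q$-fold cover of the complete graph on $A$, and the
simplest choice is to pull this cover back by a nearest point map. The
resulting Lipschitz constant is controlled by distances in the cover, which
are at most $2Q-1$. A distance much larger than $3Q/2$ occurs only if the
cover has many \emph{necks}, places where it narrows to a single sheet. We
alter the matchings at suitable necks so that a short path in $M$ cannot carry
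a sheet across them, and this gives the second bound in
Theorem~\ref{thm:main}. The lower bound is modeled on a cycle of length $3Q$
covering a triangle. The Borsuk--Ulam theorem forces an extension to respect
the central symmetry of the cycle, and then some sheet has to pass through the
center.

Several ingredients have precedents. Order statistics are central
to~\cite{Kovalev}, although the encoding and reconstruction used there play no
role here. McShane's formula is applied to a path pseudometric
in~\cite[Section 2]{KovalevClustering}, to construct $(2n-1)$-Lipschitz
retractions between finite subset spaces of $\ell_\infty(I)$. The bound $2Q-1$
for graph covers is a discrete relative of Ivanov's estimate for the diameter
of a finite cover, presented in~\cite{Zamora}. Necks are a special kind of
split in the sense of Cunningham~\cite{Cunningham}. Nested sets of almost
nearest points, like those in Section~\ref{sec:proof}, appear
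in~\cite[Section 2]{KovalevConvex}, where the construction is traced to
Isbell. Finally, our lower bound starts from three equidistant points with
inconsistent matchings, as does~\cite[Proposition 6.1]{Kovalev}, which uses an
example of Biermann. We join these points into a circle and fill it as in the
computation of the filling radius of a circle~\cite{Katz}.

Section~\ref{sec:prelim} reduces the extension problem to a choice of
matchings, and Section~\ref{sec:necks} develops the combinatorics of necks.
Theorems~\ref{thm:main} and~\ref{thm:finite} are proved in
Sections~\ref{sec:proof} and~\ref{sec:finite}. The proofs of
Theorem~\ref{thm:lower} and Corollary~\ref{cor:two} are in
Section~\ref{sec:lower}, which ends with some questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $V=\ell_\infty(I)$ is taken over the reals. Being an absolute
$L$-Lipschitz retract is equivalent to the following property of a space $Y$:
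every $1$-Lipschitz map into $Y$ from a nonempty subset $A$ of a metric space
$M$ has an $L$-Lipschitz extension to
$M$~\cite[Proposition 1.2]{BenyaminiLindenstrauss}.

An absolute $\lambda$-Lipschitz retract $X$ embeds isometrically in some $V$
and is a $\lambda$-Lipschitz retract of it. Applying the retraction to each
entry gives $\lambda$-Lipschitz retractions $\Q_Q(V)\to\Q_Q(X)$ and
$V(n)\to X(n)$, which can be composed with extensions. Hence it suffices to
prove Theorems~\ref{thm:main} and~\ref{thm:finite} for $X=V$ and $\lambda=1$.

\begin{lemma}\label{lem:finite}
Let $Y$ be $\Q_Q(V)$ or $V(n)$. If the extension property above holds whenever
$M$ is finite, then it holds for all $M$, with the same $L$.
\end{lemma}

\begin{proof}
Let $f\colon A\to Y$ be $1$-Lipschitz and fix $a_0\in A$. For every finite
$E\subset M$ containing $a_0$, extend $f|_{A\cap E}$ to an $L$-Lipschitz map on
$E$. List its value at $p$ as a tuple $(x_k^E(p))_k$ of length $Q$ or $n$,
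with repetitions if needed; for $p\in A$, use a list independent of $E$. For
fixed $p$ these vectors are bounded uniformly in $E$. Let $x_k(p)\in V$ be
their coordinatewise limit along an ultrafilter that contains
$\{E:q\in E\}$ for every $q\in M$. Given $p$ and $q$, the set of pairs $(j,k)$
with $\|x_j^E(p)-x_k^E(q)\|\le L\,d(p,q)$ is constant on a member of the
ultrafilter, and these inequalities pass to the limit. So the tuples
$(x_k(p))_k$ define an $L$-Lipschitz extension of $f$.
\end{proof}

From now until the end of Section~\ref{sec:proof}, $M$ is a finite metric
space, $A\subset M$ is nonempty, and $f\colon A\to\Q_Q(V)$ is $1$-Lipschitz.
For $p\in M$ put $r(p)=\dist(p,A)$, and choose $\nu(p)\in A$ with
$d(p,\nu(p))=r(p)$.

For $a\in A$, the \emph{fiber} $F_a=\{a\}\times\{1,\dots,Q\}$ will index the
entries of $f(a)$; the entry with index $v\in F_a$ is denoted $f(v)$. For
distinct $a,b\in A$, fix a perfect matching $\sigma_{ab}=\sigma_{ba}$ between
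$F_a$ and $F_b$ such that
\begin{equation}\label{eq:edge}
\|f(u)-f(v)\|\le d(a,b)\quad\text{whenever $u$ and $v$ are paired by }\sigma_{ab}.
\end{equation}
These matchings form the edge set of a graph $G$ on the union of the fibers.
We let $\sigma_{aa}$ be the identity of $F_a$; it contributes no edges. A
vertex lies \emph{over} $B\subset A$ if it belongs to $F_a$ for some $a\in B$,
and $G[B]$ is the subgraph induced by such vertices.

A \emph{transport} assigns to every two distinct points $p,q\in M$ a perfect
matching $\pi_{pq}=\pi_{qp}$ between $F_{\nu(p)}$ and $F_{\nu(q)}$, which we
take to be the identity if $\nu(p)=\nu(q)$. A \emph{trajectory} of the
transport is a sequence $(p_0,v_0),\dots,(p_m,v_m)$, $m\ge0$, in which
$v_j\in F_{\nu(p_j)}$, $p_j\ne p_{j+1}$, and $\pi_{p_jp_{j+1}}$ pairs $v_j$
with $v_{j+1}$. Its \emph{length} is $\ell=\sum_j d(p_j,p_{j+1})$. We call it
\emph{complete} if $p_0,p_m\in A$. For a complete trajectory, the triangle
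inequality gives
\begin{equation}\label{eq:budget}
r(p_j)+d(p_j,p_k)+r(p_k)\le\ell\qquad\text{for all }j,k.
\end{equation}

\begin{lemma}\label{lem:transport}
Suppose there is a transport such that every complete trajectory satisfies
$\|f(v_m)-f(v_0)\|\le L\ell$. Then $f$ has an $L$-Lipschitz extension to $M$.
\end{lemma}

\begin{proof}
For $p\in M$, $v\in F_{\nu(p)}$, and $i\in I$, let $x(p,v)_i$ be the infimum
of $f(v_0)_i+L\ell$ over all trajectories that start with $p_0\in A$ and end
at $(p,v)$. There is such a trajectory with at most one step, and $f$ has
finitely many entries, so $x(p,v)\in V$. The hypothesis gives $x(a,v)=f(v)$
for $a\in A$. If $\pi_{pq}$ pairs $v$ with $w$, then appending one step to a
trajectory shows that $\|x(p,v)-x(q,w)\|\le L\,d(p,q)$. Therefore
$p\mapsto\lb x(p,v):v\in F_{\nu(p)}\rb$ is the required extension.
\end{proof}

\section{Necks in covers of complete graphs}\label{sec:necks}

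In this section $B\subset A$ is a fixed nonempty set, and paths and distances
are taken in the graph $G[B]$. A set of vertices is \emph{balanced} if it
meets all fibers over $B$ in the same number of elements.

Given a function $\phi$ on the vertices with values in $\R\cup\{+\infty\}$,
number the vertices of each fiber from $1$ to $Q$ so that $\phi$ is
nondecreasing, breaking ties arbitrarily. The number of a vertex is its
\emph{rank} with respect to $\phi$.

\begin{lemma}\label{lem:rank}
Let $\delta\ge0$, and suppose that $\phi(u)\le\phi(v)+\delta$ whenever $u$ and
$v$ are adjacent. Then the same inequality holds whenever the rank of $u$ is
at most the rank of $v$.
\end{lemma}

\begin{proof}
Let $u\in F_a$, and let $v\in F_b$ have rank $k$. The first $k$ vertices of
$F_b$ are paired by $\sigma_{ab}$ with $k$ vertices of $F_a$, at each of which
$\phi\le\phi(v)+\delta$. So this inequality holds on the first $k$ vertices of
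$F_a$.
\end{proof}

In particular, if $\psi$ is the distance from a nonempty set of vertices, then
on the vertices of a given rank $\psi$ takes either one value or two
consecutive integer values. Thus $\psi$ has at most $2Q$ finite values, and
\begin{equation}\label{eq:diameter}
\text{each component of $G[B]$ has diameter at most $2Q-1$.}
\end{equation}

We need a finer count. Let $S$ and $S'$ be disjoint balanced sets that are
joined by a path, and let $n$ be the number of vertices of a fiber that belong
to neither. Put $\psi=\dist(\cdot,S)$ and $D=\dist(S,S')$, and take ranks with
respect to $\psi$. An integer $c$ with $1\le c\le D-2$ is a \emph{gate} if all
vertices with $\psi\in\{c,c+1\}$ have the same rank.

\begin{lemma}\label{lem:count}
If there are $g$ gates, then $D\le2n+1$ and $D\le\frac32n+\frac12g+1$.
\end{lemma}

\begin{proof}
Every integer $c$ with $1\le c\le D-1$ is a value of $\psi$. Divide a unit
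weight equally among the ranks at which $c$ occurs. The total weight is $D-1$.
Vertices with $0<\psi<D$ lie outside $S\cup S'$, and in each fiber they come
directly after the vertices of $S$. Hence at most $n$ ranks receive any
weight. A rank receives weight from at most two values, so it receives at most
$2$. It receives more than $3/2$ only if it is the sole recipient for two
values $c$ and $c+1$, and then $c$ is a gate.
\end{proof}

A \emph{neck over $B$} is a set $N$ containing exactly one vertex $N(a)$ of
each fiber $F_a$, $a\in B$, together with a partition of the vertices of
$G[B]$ into two \emph{sides} $P_0,P_1$, subject to the following condition:
the sets $N_0=N\cap P_0$ and $N_1=N\cap P_1$ are nonempty, and the edges
between $P_0$ and $P_1$ are exactly the pairs consisting of a vertex of $N_0$
and a vertex of $N_1$. In particular, any two vertices of $N$ are joined
within $N$ by a path with at most two edges.

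An \emph{exit on side $s$} is an edge from a vertex of $N_s$ to a vertex $w$
outside $N$. Then $w\in P_s$, and
\begin{equation}\label{eq:exit}
\text{the fiber of $w$ contains a vertex of $N_s$.}
\end{equation}
Indeed, if $N(b)\in N_{1-s}$, then $N(b)$ is the only neighbor in $F_b$ of any
vertex of $N_s$.

\begin{lemma}\label{lem:gate}
Let $c$ be a gate. Then $N=\{c\le\psi\le c+1\}$ is a neck with sides
$P_0=\{\psi\le c\}$ and $P_1=\{\psi>c\}$, and the set $U=\{\psi<c\}$ is
balanced. Distinct gates differ by at least $2$.
\end{lemma}

\begin{proof}
Let $k$ be the common rank of the vertices of $N$. Both $c$ and $c+1$ occur at
rank $k$, so no other value does. Hence $N$ is the set of vertices of rank
$k$, the set $U$ consists of the vertices of smaller rank, and $c+1$ is not a
gate. Every edge between $P_0$ and $P_1$ joins $N_0=\{\psi=c\}$ to
$N_1=\{\psi=c+1\}$. If $N(a)\in N_0$ and $N(b)\in N_1$, then $P_0$ has $k$
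vertices in $F_a$ and only $k-1$ in $F_b$. So some edge of $\sigma_{ab}$ joins
$P_0$ to $P_1$, and it must be the edge from $N(a)$ to $N(b)$.
\end{proof}

Different necks may overlap. The next lemma says that the neck of a gate is
free of such conflicts on the side facing $S$.

\begin{lemma}\label{lem:clean}
Let $c$ be a gate other than the two smallest ones, and let $N$ and $U$ be as
in Lemma~\ref{lem:gate}. Let $N'$ be any neck over $B$ with an exit on each
side.
\begin{enumerate}
\item[(a)] Either $N'\subset U$ or $N'\cap U=\varnothing$.
\item[(b)] If $N'$ meets $N_0$, then $N'$ contains $N_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $N'$ meets both $U$ and its complement. Then $\psi\ge c-2$ on
$N'$. Let $K$ be the component of $G[B]$ containing $N'$, and let $c_0\le c-4$
be the smallest gate. A path from $S$ to $N'$ meets the neck of $c_0$, which
is connected and therefore lies in $K$. The set
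$H=\{v\in K:\psi(v)\le c_0+1\}$ is connected, because a path from one of its
vertices to that neck stays in $H$ until it first arrives there. Since $H$
misses $N'$, it lies on one side of $N'$, say $P_0'$. In particular,
$S\cap K\subset P_0'$.

Let $e=1+\min_{N_0'}\psi$. Every path from $S$ to $K\cap P_1'$ uses an edge
from $N_0'$ to $N_1'$. Consequently
\[
\psi=e\ \text{ on }N_1',\qquad e-1\le\psi\le e+1\ \text{ on }N_0',
\]
and an exit on side $1$ leads to a vertex $w\in P_1'\setminus N'$ with
$\psi(w)=e+1$. As $N'$ meets both $U$ and its complement, $e$ equals $c$ or
$c-1$.

If $e=c$, then by~\eqref{eq:exit} the fiber of $w$ contains a vertex with
$\psi=c$ as well as a vertex with $\psi=c+1$. This is impossible, since $N$
has only one vertex in each fiber.

If $e=c-1$, take $u\in N'\setminus U$. Then $u\in N_0'$ and
$\psi(u)=\psi(w)=c$. Any $v\in N_1$ is therefore adjacent to both $u$ and $w$,
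and $v\notin N'$ because $\psi(v)=e+2$. An edge with an endpoint outside $N'$
does not change sides, so $u$ and $w$ are on the same side of $N'$. This
contradicts $u\in P_0'$ and $w\in P_1'$.

(b) Let $u\in N'\cap N_0$, and suppose that $N(b)\in N_0$ but $N'(b)\ne N(b)$.
By~(a), $N'(b)\notin U$, so $\psi(N'(b))\ge c+2$. A path with at most two
edges from $u$ to $N'(b)$ then has its middle vertex in $N_1$. But the only
neighbor of that vertex in $F_b$ is $N(b)$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The two bounds in Theorem~\ref{thm:main} come from two different transports.
The second bound is contained in the following proposition.

\begin{proposition}\label{prop:main}
For every integer $R\ge4$, the space $\Q_Q(V)$ is an absolute $L$-Lipschitz
retract with
\[
L=\Bigl(1+\frac3R\Bigr)\Bigl(\frac32Q+\frac QR+45R^2+1\Bigr).
\]
\end{proposition}

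\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:prelim} we may take $X=V$ and assume that $M$ is finite.
Use the transport $\pi_{pq}=\sigma_{\nu(p)\nu(q)}$. For a complete trajectory
of length $\ell$, the set $B=\{\nu(p_0),\dots,\nu(p_m)\}$ has diameter at most
$\ell$ by~\eqref{eq:budget}, and $v_0,v_m$ lie in one component of $G[B]$.
From~\eqref{eq:edge} and~\eqref{eq:diameter} we get
$\|f(v_m)-f(v_0)\|\le(2Q-1)\ell$. Lemma~\ref{lem:transport} now yields the
constant $2Q-1$. The constant $\frac32Q+CQ^{2/3}$ follows from
Proposition~\ref{prop:main} with $R=\lceil Q^{1/3}\rceil+3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We construct a transport to which Lemma~\ref{lem:transport} applies. Put
$\eta=R^{-2}$ and $\kappa=\frac32+\frac1R$.

\textsc{Step 1: almost nearest points.} For $p\in M$ and integers $k\ge0$, let
\[
B_k(p)=\{a\in A: d(a,p)\le(1+k\eta)r(p)\}.
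\]
Say that $p$ and $q$ are \emph{close} if
$d(p,q)\le\frac\eta3\min(r(p),r(q))$. In that case
\begin{equation}\label{eq:interleave}
B_k(p)\subset B_{k+1}(q)\qquad\text{for }0\le k\le3R+2.
\end{equation}
Indeed, $k\eta\le1$ for such $k$, so every $a\in B_k(p)$ satisfies
\[
d(a,q)\le(1+k\eta)r(q)+(2+k\eta)d(p,q)\le(1+(k+1)\eta)r(q).
\]

A neck over a set $B\supset B_2(p)$ is \emph{anchored at $p$} if on each side
it has an exit with one endpoint over $B_1(p)$ and the other over $B_2(p)$.
Its restriction to any $B'$ with $B_2(p)\subset B'\subset B$ is again a neck
anchored at $p$. By~\eqref{eq:exit}, both $N_0$ and $N_1$ contain a vertex
over $B_1(p)$.

\textsc{Step 2: the transport.} Let $p\ne q$, $a=\nu(p)$, and $b=\nu(q)$. If
$a=b$, or if $p$ and $q$ are not close, put $\pi_{pq}=\sigma_{ab}$. Otherwise
designate one of the two points, say $p$, as the \emph{base} of the pair, once
and for all. Note that $a,b\in B_1(p)$ by~\eqref{eq:interleave}. For $k\ge2$
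define
\[
\Lk_k=\bigl\{\{N(a),N(b)\}: N\text{ is a neck over $B_k(p)$ anchored at }p\bigr\}.
\]
We call the elements of these sets \emph{links}. Restricting necks shows that
$\Lk_2\supset\Lk_3\supset\cdots$. By the last sentence of Step~1,
\begin{equation}\label{eq:link}
\text{the two vertices of a link are adjacent or have a common neighbor over }B_1(p).
\end{equation}

A link is \emph{selected} if, for some $k\ge2$, it belongs to $\Lk_{k+1}$ and
is disjoint from every other link in $\Lk_k$. Two distinct selected links are
disjoint, as one sees by using the smaller of their two indices $k$.

Consider the multigraph on $F_a\cup F_b$ formed by the edges of $\sigma_{ab}$
and the selected links. Its components are alternating cycles, possibly of
length two, and alternating paths that begin and end with edges of
$\sigma_{ab}$. Each of these paths has one end in $F_a$ and one in $F_b$, and
the ends are exactly the vertices not covered by selected links. Let
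$\pi_{pq}$ consist of the selected links and the pairs of ends of these paths.
This is a perfect matching. In view of~\eqref{eq:link}, the following holds
for all $p\ne q$:
\begin{equation}\label{eq:walk}
\parbox{0.82\textwidth}{vertices paired by $\pi_{pq}$ are joined by a walk in
$G[B_1(p)\cup B_1(q)]$, each edge of which has an endpoint over $\nu(p)$ or
$\nu(q)$.}
\end{equation}

\textsc{Step 3: gates that persist cannot be crossed.} In this step and the
next, we consider a trajectory, not necessarily complete, whose points are
pairwise close. Let $\Omega$ be the set of these points, and fix
$o\in\Omega$. Suppose that the trajectory starts in $S$ and ends in $S'$,
where $S$ and $S'$ are disjoint balanced sets of vertices of $G[B_{3R}(o)]$.
Let $n$ be the number of vertices of a fiber outside $S\cup S'$. Our goal is
the estimate
\begin{equation}\label{eq:local}
\dist(S,S')\le\kappa n+2\quad\text{in }G[B_{3R}(o)].
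\end{equation}

By~\eqref{eq:walk} and~\eqref{eq:interleave}, there is a walk from $S$ to $S'$
each edge of which has, for every $p\in\Omega$, one endpoint over $B_1(p)$ and
the other over $B_2(p)$. For $3\le i\le3R$, apply Section~\ref{sec:necks} to
$B=B_i(o)$ and the restrictions of $S$ and $S'$. Denote the resulting distance
function, distance, and number of gates by $\psi_i$, $D_i$, and $g_i$. If $c$
is a gate of $\psi_i$, the walk contains an edge on which $\psi_i$ takes the
values $c-1,c$ and an edge on which it takes the values $c+1,c+2$. Hence the
neck of $c$ is anchored at every point of $\Omega$.

For $i\ge3$, let $Z_i$ be the set of vertices over $B_3(o)$ that belong to
some neck over $B_i(o)$ anchored at every point of $\Omega$. Then
$Z_3\supset Z_4\supset\cdots$. We claim:
\begin{equation}\label{eq:die}
\parbox{0.82\textwidth}{if $3\le i\le3R$ and $c$ is a gate of $\psi_i$ other
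than the two smallest, then no vertex of $Z_{i+3}$ has $\psi_i=c$.}
\end{equation}

Suppose otherwise. Let $N$ and $U=\{\psi_i<c\}$ be as in Lemma~\ref{lem:gate},
and let $N'$ be a neck over $B_{i+3}(o)$ that is anchored at every point of
$\Omega$ and meets $N_0$. Lemma~\ref{lem:clean}(b), applied to the restriction
of $N'$ to $B_i(o)$, gives $N_0\subset N'$. Say that a pair of vertices
\emph{straddles} $U$ if exactly one of them lies in $U$. We will show that no
pair of $\pi_{pq}$ straddles $U$ when $p,q\in\Omega$. This is a contradiction,
since the trajectory starts in $U$ and ends outside it.

We may assume that $a=\nu(p)$ and $b=\nu(q)$ are distinct and that $p$ is the
base. By~\eqref{eq:interleave},
\[
B_{i-1}(p)\subset B_i(o)\subset B_{i+1}(p),\qquad B_{i+2}(p)\subset B_{i+3}(o).
\]
Thus the pair $\lambda=\{N(a),N(b)\}$ belongs to $\Lk_{i-1}$. Also, every link
in $\Lk_{i+1}$ is contained in a neck over $B_i(o)$ with an exit on each side,
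to which Lemma~\ref{lem:clean} applies.

First, no selected link straddles $U$. To see this, let $\mu$ be a link that
straddles $U$ and is selected with index $k$. By Lemma~\ref{lem:clean}(a),
$\mu\notin\Lk_{i+1}$. Therefore $k\le i-1$ and $\lambda\in\Lk_k$.
By~\eqref{eq:link}, the vertex of $\mu$ outside $U$ has $\psi_i\le c+1$, so it
belongs to $\lambda$. Since $\lambda$ misses $U$, we have $\lambda\ne\mu$,
contrary to the selection of $\mu$.

Next, suppose that some edge of $\sigma_{ab}$ straddles $U$. Such an edge is
an exit of $N$ on side $0$, so $\lambda\subset N_0$ by~\eqref{eq:exit}. Since
$U$ is balanced, exactly two edges of $\sigma_{ab}$ straddle $U$, one at
$N(a)$ and one at $N(b)$. From $\lambda\subset N_0\subset N'$ we get
$\lambda\in\Lk_{i+2}$. By Lemma~\ref{lem:clean}(b), every link in $\Lk_{i+1}$
that meets $\lambda$ equals $\lambda$. Hence $\lambda$ is selected, and the
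two straddling edges lie in the same component of the multigraph of Step~2.

In every case, then, each alternating path contains an even number of pairs
that straddle $U$, so its two ends do not straddle $U$. This
proves~\eqref{eq:die}.

\textsc{Step 4: a level with few gates.} Take a shortest path from $S$ to $S'$
in $G[B_3(o)]$. By Lemma~\ref{lem:count} it has at most $2n$ interior
vertices. For every gate $c$ of $\psi_i$, some interior vertex has
$\psi_i=c$. This vertex lies in $Z_i$, and by~\eqref{eq:die} it lies outside
$Z_{i+3}$ unless $c$ is one of the two smallest gates. The sets
$Z_i\setminus Z_{i+3}$ with $i=3,6,\dots,3R$ are disjoint, so
\[
(g_3-2)+(g_6-2)+\dots+(g_{3R}-2)\le2n.
\]
For one of these $i$ we have $g_i\le2+2n/R$. Lemma~\ref{lem:count} then gives
$D_{3R}\le D_i\le\kappa n+2$, which is~\eqref{eq:local}.

\textsc{Step 5: conclusion.} Let $(p_0,v_0),\dots,(p_m,v_m)$ be a complete
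trajectory of length $\ell>0$, and let $B$ be the union of the sets
$B_{3R}(p_j)$. By~\eqref{eq:budget},
\[
\diam B\le\delta:=(1+3/R)\ell.
\]
Let $\phi$ be one coordinate of the map $v\mapsto f(v)$, or its negative.
By~\eqref{eq:edge}, $\phi$ changes by at most $\delta$ along each edge of
$G[B]$. From now on ranks refer to $\phi$, and $\beta_k$ denotes the maximum
of $\phi$ over the vertices of rank $k$ in $G[B]$.

Put $h=\eta\ell/15$, and cut the trajectory into consecutive \emph{portions}
as follows. Each portion is the longest run of steps of total length at most
$h$ that starts where the previous portion ended, or a single step if that
step is longer than $h$. Any two consecutive portions have total length
greater than $h$. Hence the number $T$ of portions is at most
$2\ell/h+1=30R^2+1$.

We claim that if an initial part of a portion leads from a vertex of rank at
most $j$ to a vertex of rank $k>j$, then
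\begin{equation}\label{eq:portion}
\beta_k-\beta_j\le\delta\bigl(\kappa(k-j)+\tfrac32\bigr).
\end{equation}
Let $S$ be the set of vertices of rank at most $j$, let $S'$ be the set of
vertices of rank at least $k$, and let $n=k-j-1$. We have $\phi\le\beta_j$ on
$S$, and $\phi\ge\beta_k-\delta$ on $S'$ by Lemma~\ref{lem:rank}. Since
$\kappa n+3\le\kappa(k-j)+\frac32$, it is enough to find a path from $S$ to
$S'$ along which $\phi$ increases by at most $\delta(\kappa n+2)$. There are
three cases.

If the portion is a single step between points that are not close, that step
is an edge of $G[B]$, and it serves as the path. If the points of the portion
are pairwise close, the path is provided by~\eqref{eq:local}. In the remaining
case the portion has length at most $h$, and its points are not pairwise
close. Then they all have $r<\ell/4$. For otherwise they would all have
$r\ge\ell/4-h\ge\ell/5$, and $h=\frac\eta3\cdot\frac\ell5$ would make them
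pairwise close. So the union $B'$ of the sets $B_1(p)$ over the points of the
portion satisfies
\[
\diam B'\le(1+\eta)\ell/2+h\le3\ell/4.
\]
By~\eqref{eq:walk} and Lemma~\ref{lem:count}, $G[B']$ contains a path from $S$
to $S'$ with at most $2n+1$ edges. Along it, $\phi$ increases by at most
$\frac34\ell(2n+1)\le\delta(\kappa n+2)$. This proves~\eqref{eq:portion}.

Let $j_0$ be the rank of $v_0$, and let $j_t$ be the highest rank reached
during the first $t$ portions. Whenever $j_t>j_{t-1}$,
inequality~\eqref{eq:portion} applies with $j=j_{t-1}$ and $k=j_t$. Summing
over $t$ gives
\[
\phi(v_m)-\phi(v_0)\le\beta_{j_T}-\beta_{j_0}+\delta
\le\delta\bigl(\kappa(Q-1)+\tfrac32T+1\bigr)
\le\delta(\kappa Q+45R^2+1)=L\ell.
\]
As $\phi$ was arbitrary, $\|f(v_m)-f(v_0)\|\le L\ell$.
Lemmas~\ref{lem:finite} and~\ref{lem:transport} finish the proof.
\end{proof}

\section{Finite subset spaces}\label{sec:finite}

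For sets, perfect matchings have to be replaced by correspondences. This
changes the bound on distances in the graph but not the extension procedure.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Section~\ref{sec:prelim}, it suffices to extend a $1$-Lipschitz map
$f\colon A\to V(n)$ to a finite space $M\supset A$. Let the fiber $F_a$ index
the points of $f(a)$, so that $1\le|F_a|\le n$. For $a\ne b$, join $u\in F_a$
to $v\in F_b$ whenever $\|f(u)-f(v)\|\le d(a,b)$. In the resulting graph $G$,
every vertex has a neighbor in every other fiber. Let $\pi_{pq}$ pair all
adjacent vertices of $F_{\nu(p)}$ and $F_{\nu(q)}$, and let it be the identity
if $\nu(p)=\nu(q)$. The proof of Lemma~\ref{lem:transport} applies to these
relations without change and produces an extension that is Lipschitz for the
Hausdorff metric. By~\eqref{eq:budget}, the vertices of a complete trajectory
of length $\ell$ lie in one component of a graph $G[B]$ with
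$\diam B\le\ell$. It therefore remains to show that the components of $G[B]$
have diameter at most $3n-3$.

Suppose that $w_0,w_1,\dots,w_{3n-2}$ is a shortest path between its ends, and
let $F_a$ be the fiber of $w_2$. Each of the $n$ vertices
$w_0,w_4,w_7,\dots,w_{3n-2}$ is within distance $1$ of some vertex of $F_a$.
These $n$ vertices are at distance at least $3$ from one another and at least
$2$ from $w_2$. We thus obtain $n$ distinct vertices of $F_a\setminus\{w_2\}$,
which contradicts $|F_a|\le n$.
\end{proof}

\section{Lower bounds and open questions}\label{sec:lower}

Let $\T=\R/3\Z$ carry the arc length metric, and embed it isometrically in
$\ell_\infty(\T)$. The three integer points of $\T$ are at mutual distance
$1$, so their coordinatewise midrange $o$ is within distance $1/2$ of each.
Let $\Delta$ be the union of the line segments joining $o$ to the points of
$\T$. This set is compact and contractible. Since every point of $\T$ is
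within $1/2$ of an integer point and balls are convex,
\begin{equation}\label{eq:filling}
\text{every point of $\Delta$ is within distance $1/2$ of an integer point of $\T$.}
\end{equation}

Fix $m\ge1$, let $W=\ell_\infty^{3m}$, and define $\gamma\colon\R\to W$ by
\[
\gamma(t)_s=\frac{3m}2-\dist(t-s,6m\Z),\qquad s=0,\dots,3m-1.
\]
The curve $\gamma$ is $1$-Lipschitz and satisfies $\gamma(t+3m)=-\gamma(t)$.
Also $\|\gamma(t)\|\le3m/2$, with equality when $t$ is an integer. Hence
\[
g_0(t)=\lb\gamma(t),\gamma(t+3),\dots,\gamma(t+6m-3)\rb
\]
defines a $1$-Lipschitz map $g_0\colon\T\to\Q_{2m}(W)$. Linear maps act on
tuples entry by entry, and we call a tuple $y$ \emph{symmetric} if $-y=y$. All
values of $g_0$ are symmetric.

\begin{lemma}\label{lem:symmetric}
If $g\colon\Delta\to\Q_{2m}(W)$ is an $L$-Lipschitz extension of $g_0$ with
symmetric values, then $L\ge3m$.
\end{lemma}

\begin{proof}
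Suppose that no value of $g$ has $0$ as an entry. Then
$g(p)=\lb x_1,-x_1,\dots,x_m,-x_m\rb$ with all $x_k\ne0$, and $g(p)$
determines the nonzero polynomial
$\xi\mapsto\prod_{k=1}^m\langle x_k,\xi\rangle$ up to sign. We obtain a
continuous map from $\Delta$ to $(\mathcal H\setminus\{0\})/\{\pm1\}$, where
$\mathcal H$ is the space of homogeneous polynomials of degree $m$ on
$\R^{3m}$. The image of the loop $\T$ lifts to the path
\[
t\mapsto\prod_{k=0}^{m-1}\langle\gamma(t+3k),\cdot\rangle,\qquad0\le t\le3,
\]
in the double cover $\mathcal H\setminus\{0\}$. This path ends at the negative
of its starting point, which is impossible because $\T$ is null-homotopic in
$\Delta$.

So $0$ is an entry of some $g(p)$. By~\eqref{eq:filling} there is an integer
point $t$ within $1/2$ of $p$, and $3m/2\le\G(g(p),g_0(t))\le L/2$.
\end{proof}

For $m>1$ we have no direct way of symmetrizing a given extension. Instead, we
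extend a whole family of copies of $g_0$ at once and find a nearly symmetric
extension among the results.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor Q/2\rfloor$, which we may assume to be positive.

\textsc{Step 1: reduction.} Every finite-dimensional space $\ell_\infty^k$ is
a $1$-Lipschitz retract of $\ell_\infty(I)$. Hence $1$-Lipschitz maps into
$\Q_Q(\ell_\infty^k)$ have $L$-Lipschitz extensions. The same is true for maps
$f\colon A\to\Q_{2m}(\ell_\infty^k)$ when the ambient space $M$ is bounded.
Indeed, if $Q$ is odd, fix $a_0\in A$ and a point $\zeta$ at distance greater
than $3L\diam M$ from all entries of $f(a_0)$. Add $\zeta$ to every value of
$f$ and extend. Each value of the extension has exactly one entry within
$L\diam M$ of $\zeta$. Optimal matchings pair these entries with one another,
so they can be deleted.

\textsc{Step 2: an odd family of extensions.} Let $N\ge1$, and let $\Sigma$ be
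the unit sphere of $\ell_\infty^{N+1}$. Put $\chi(u)=\max(-1,\min(1,2u))$, and
for $\theta\in\Sigma$ let
\[
\omega_k(\theta)=\frac{\max(|\theta_k|-1/2,0)}{\sum_j\max(|\theta_j|-1/2,0)}.
\]
Give $W^{N+1}$ the maximum norm, and define linear maps
$E_\theta\colon W\to W^{N+1}$ and $P_\theta\colon W^{N+1}\to W$ by
\[
E_\theta w=(\chi(\theta_k)w)_k,\qquad
P_\theta\bigl((w_k)_k\bigr)=\sum_k\omega_k(\theta)\chi(\theta_k)w_k.
\]
Both have norm at most $1$, both are continuous and odd in $\theta$, and
$P_\theta E_\theta$ is the identity. Moreover,
$\|E_\theta-E_{\theta'}\|\le2\|\theta-\theta'\|$.

Equip $M=(\Sigma/\{\pm1\})\times\Delta$ with the metric
\[
d\bigl(([\theta],p),([\theta'],p')\bigr)
=3m\min(\|\theta-\theta'\|,\|\theta+\theta'\|)+\|p-p'\|.
\]
Because $g_0(t)$ is symmetric, the map $([\theta],t)\mapsto E_\theta g_0(t)$
is well defined on $(\Sigma/\{\pm1\})\times\T$, and it is $1$-Lipschitz. By
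Step~1 it has an $L$-Lipschitz extension $\Phi\colon M\to\Q_{2m}(W^{N+1})$.
Set
\[
g_\theta(p)=P_\theta\Phi([\theta],p).
\]
Each $g_\theta\colon\Delta\to\Q_{2m}(W)$ is an $L$-Lipschitz extension of
$g_0$. The tuple $g_\theta(p)$ depends continuously on $\theta$, and
$g_{-\theta}=-g_\theta$.

\textsc{Step 3: conclusion.} A tuple $y\in\Q_{2m}(W)$ is determined by its
power sums $\sum_{x\in y}x^\alpha$, where $x^\alpha$ runs over the monomials of
degree at most $2m$. Indeed, by Newton's identities these sums determine the
image of $y$ under every linear functional, and two distinct tuples are
distinguished by a functional that is injective on their entries. It follows
that $y$ is symmetric if its power sums of odd degree less than $2m$ vanish.

Let $\Delta'\subset\Delta$ be finite. The power sums of odd degree less than
$2m$ of the tuples $g_\theta(p)$, $p\in\Delta'$, are continuous odd functions
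of $\theta$, and their number does not depend on $N$. Choose $N$ to be at
least this number. By the Borsuk--Ulam theorem, any $N$ continuous odd real
functions on the $N$-dimensional sphere $\Sigma$ have a common zero.
Therefore $g_0$ has an $L$-Lipschitz extension whose values on $\Delta'$ are
symmetric. Let $\Delta'$ increase to a dense subset of $\Delta$. The
Arzel\`a--Ascoli theorem yields an $L$-Lipschitz extension all of whose values
are symmetric, and Lemma~\ref{lem:symmetric} gives $L\ge3m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The symmetric pairs in $\Q_2(V)$ form an isometric copy of the antipodal
quotient of $V$. As observed in~\cite[Section 6]{Kovalev}, the map
$\lb x,y\rb\mapsto\lb\frac{x-y}2,\frac{y-x}2\rb$ is a $1$-Lipschitz retraction
onto this copy. So the constant $3$ from Theorem~\ref{thm:main} is valid for
both spaces, and it suffices to prove the lower bound for the quotient. Take
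$m=1$, and regard $W=\ell_\infty^3$ as a coordinate subspace of $V$. If the
quotient is an absolute $L$-Lipschitz retract, extend $g_0$ to $\Delta$ with
symmetric values in $\Q_2(V)$ and project to $W$. Lemma~\ref{lem:symmetric}
gives $L\ge3$.
\end{proof}

\begin{remark}
Linear growth in $Q$ is necessary as soon as $|I|\ge2$. Let $\gamma$ run at
unit speed around the square $\{\|x\|=3Q/8\}$ in $\ell_\infty^2$, whose
perimeter is $3Q$. Map $t\in\T$ to
$\lb\gamma(t),\gamma(t+3),\dots,\gamma(t+3Q-3)\rb$. The product of the
entries, viewed as complex numbers, winds once around the origin. Hence every
continuous extension to $\Delta$ has a zero entry somewhere, and
by~\eqref{eq:filling} its Lipschitz constant is at least $3Q/4$.
\end{remark}

The gap between our bounds comes from the cost of altering the matchings in
Section~\ref{sec:proof}. We know of no example showing that this cost is
necessary.

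\begin{question}
Is $\Lambda_Q=3Q/2$ for every even $Q$? Is $\Lambda_Q-3Q/2$ at least bounded?
The first unknown values satisfy $3\le\Lambda_3\le5$ and $6\le\Lambda_4\le7$.
\end{question}

\begin{question}
Does the optimal constant of $V(n)$, for infinite $I$, have the form
$(c+o(1))n$, and if so, what is $c$? By~\cite[Proposition 6.4]{Kovalev} and
Theorem~\ref{thm:finite}, this constant is at least $n-2$ and at most $3n-3$.
\end{question}

\section*{AI use disclosure}

This paper, including its proofs, was produced by the AI model Claude. It has
not been checked by a human referee.

\begin{thebibliography}{99}

\bibitem{Almgren}
F.~J. Almgren, Jr.
\newblock {\em Almgren's big regularity paper}.
\newblock World Scientific, River Edge, NJ, 2000.

\bibitem{BenyaminiLindenstrauss}
Y.~Benyamini and J.~Lindenstrauss.
\newblock {\em Geometric nonlinear functional analysis. Vol.~1}.
\newblock American Mathematical Society, Providence, RI, 2000.

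\bibitem{BouafiaDePauwGoblet}
P.~Bouafia, T.~De~Pauw, and J.~Goblet.
\newblock Existence of $p$ harmonic multiple valued maps into a separable Hilbert space.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 65(2):763--833, 2015.

\bibitem{AIMPL}
L.~Capogna, J.~Tyson, and S.~Wenger, editors.
\newblock {\em AimPL: Mapping theory in metric spaces}.
\newblock American Institute of Mathematics, 2012.

\bibitem{Cunningham}
W.~H. Cunningham.
\newblock Decomposition of directed graphs.
\newblock {\em SIAM J. Algebraic Discrete Methods}, 3(2):214--228, 1982.

\bibitem{DeLellisSpadaro}
C.~De~Lellis and E.~N. Spadaro.
\newblock $Q$-valued functions revisited.
\newblock {\em Mem. Amer. Math. Soc.}, 211(991), 2011.

\bibitem{Goblet}
J.~Goblet.
\newblock Lipschitz extension of multiple Banach-valued functions in the sense of Almgren.
\newblock {\em Houston J. Math.}, 35(1):223--231, 2009.

\bibitem{Katz}
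M.~Katz.
\newblock The filling radius of two-point homogeneous spaces.
\newblock {\em J. Differential Geom.}, 18(3):505--511, 1983.

\bibitem{Kovalev}
L.~V. Kovalev.
\newblock Symmetric products and finite subset spaces of absolute Lipschitz retracts.
\newblock arXiv:2610.10976, 2026.

\bibitem{KovalevClustering}
L.~V. Kovalev.
\newblock Lipschitz clustering in normed spaces and barycentric spaces.
\newblock arXiv:2610.31555, 2026.

\bibitem{KovalevConvex}
L.~V. Kovalev.
\newblock Sharp Lipschitz retraction constants for hyperspaces of convex sets.
\newblock arXiv:2612.09350, 2026.

\bibitem{Zamora}
S.~Zamora.
\newblock Fundamental groups and group presentations with bounded relator lengths.
\newblock arXiv:1807.08827, 2018.

\end{thebibliography}

\end{document}
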